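# Sharp stability limits for the adiabatic cycles of a ring condensate stirred by a weak delta link

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rotating delta link connects the ground state of a repulsive ring condensate to the vortex with $n$ quanta through a cycle of stationary states. We determine when this cycle can be made of linearly stable states for a weak link. For either sign of the link, this is possible at every coupling $g$ if and only if $n\le5$, and for every $n$ if and only if $g\le\pi/2$. In particular, at $g=10$ the cycles with one to five quanta can be made stable and the one with six cannot. The obstructions are collisions between Bogoliubov modes of opposite energy, and we give the resulting growth rate in closed form. We also show that every excited bottom level of the swallowtail spectrum contains unstable states. This includes the second level with a repulsive link, which had been reported as stable.

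## I. Introduction

Rotating barriers are used in experiments to change the circulation of annular condensates [1,2]. In one dimension the circulation states are joined by trains of gray and dark solitons [3,4], and breaking the rotational symmetry allows adiabatic passage between them [5].

Pérez-Obiol and Cheon [6] computed the stationary states for a rotating delta link and arranged them in swallowtail diagrams. They proposed a cycle for each number $n$ of quanta, subject to the condition that it avoid unstable states. They tested stability numerically for the first two diagrams, which covers $n=1$, and simulated cycles with $n\le5$. The stability of the higher cycles was left open.

Later work extended the cycles to attractive condensates [7] and examined low soliton branches in ring lattices numerically [8]. Resonances between a moving defect and a single mode were studied in [9]. The adiabatic theorem of [10] concerns ground states, whereas the states of these cycles are saddle points of the energy.

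Here we settle, for weak links, which $n$ give stable cycles at all couplings and which couplings give stable cycles for all $n$. We do so by locating collisions between modes of positive and negative energy, the classical source of Hamiltonian instabilities [11].

Without a link the trains are known to be stable [12,13], and their modes are squared eigenfunctions of a Lax pair [13]. We also use the normal coordinates of [14], the slit map of the quasimomentum [15], and a differentiation argument from modulation theory [16]. The bounds on the frequencies, the growth rates and the two thresholds are, to our knowledge, new.

Section II defines the model and the cycles. Section III gives the frequencies and the stability criterion. Section IV contains the main theorem, and we conclude in Sec. V. The proofs are in the Appendices.

## II. Theoretical model

We set $\hbar$, the atomic mass and the ring radius to one. In the frame of a link of strength $\alpha/2$ and velocity $\Omega$, the $2\pi$-periodic wave function obeys

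$$i\partial_t\psi=-\tfrac12\psi''+i\Omega\psi'+g|\psi|^2\psi+\tfrac\alpha2\delta(\theta)\psi,\qquad \int|\psi|^2d\theta=1,\quad g>0 .$$

We write

$$c^2=\frac g{2\pi},\qquad \tilde\Omega_j=\sqrt{c^2+\frac{j^2}4},\qquad \chi_j=\frac{e^{ij\theta}}{\sqrt{2\pi}} .$$

For a stationary solution $\psi e^{-i\nu t}$, put $\Phi=\sqrt g\,e^{-i\Omega\theta}\psi$, $a=|\Phi|^2$ and $\mu=\nu+\Omega^2/2$. Away from the link,

$$-\tfrac12\Phi''+a\Phi=\mu\Phi .\tag{1}$$

A perturbation $ue^{-i\omega t}+\bar ve^{i\bar\omega t}$ satisfies the Bogoliubov equations

$$\omega u=-\tfrac12u''+(2a-\mu)u+\Phi^2v,\qquad -\omega v=-\tfrac12v''+(2a-\mu)v+\bar\Phi^2u,\tag{2}$$

with the same link conditions as $\Phi$ and $\bar\Phi$. As in [6], a state is *stable* if all its frequencies $\omega$ are real.

At $\alpha=0$, the plane waves $\chi_0$ and $\chi_n$ are joined by the trains $\psi_P$ of $n$ solitons, with momentum $0\le P\le n$. Their energy $e(P)$ is strictly concave, and their velocity $e'(P)$ falls from $\tilde\Omega_n$ to $n-\tilde\Omega_n$ (App. A). The solitons are dark at $P=n/2$. For $0<P<n$,

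$$a'^2=4\Pi(a),\qquad \Pi(y)=(y-a_1)(y-a_2)(y-a_3),\qquad 0\le a_1<a_2<a_3 .\tag{3}$$

The density oscillates between $a_1$ and $a_2$. With $\Gamma=-\operatorname{Im}(\bar\Phi\Phi')=c^2(\Omega-P)$, the roots satisfy $a_1+a_2+a_3=2\mu$ and $a_1a_2a_3=\Gamma^2$.

An *$n$-cycle* is a continuous path of stationary states $(\alpha,\Omega,\psi)$ from $\chi_0$ to $\chi_n$. The strength $\alpha$ vanishes at the two ends, and is nonzero with a fixed sign in between. The cycle is *$\eta$-weak* if it stays within $\eta$ of the family $(0,e'(P),\psi_P)$. Distances between states are taken in $H^1$, modulo phase and translation.

For given $g$ and sign of $\alpha$, the $n$th cycle is **open** if, for every $\eta>0$, some $\eta$-weak $n$-cycle consists of stable states only. Otherwise it is **blocked**.

The cycles of [6] may start at any velocity in $(\tilde\Omega_n,\tilde\Omega_{n+1})$, which adds a stretch along the plane wave. Our obstructions lie at interior points of the family, so they apply to those cycles too.

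## III. Static properties

### A. Spectrum

For a train $\psi_P$, define

$$R(\lambda)=\lambda^4-\mu\lambda^2+\Gamma\lambda+R_0,\qquad D(\lambda)=\lambda^2-\lambda_*^2,\qquad \lambda_*^2=\tfrac12(\mu-c^2),$$

where $4R_0=(a-\mu)^2-|\Phi'|^2$ is constant in $\theta$. The polynomial $R$ has four real roots. It is positive on three bands, which are separated by two gaps.

Let $\omega(\lambda)=2\sqrt R$ on the two outer bands and $\omega(\lambda)=-2\sqrt R$ on the middle one. Define the wave number $Q$ and the group velocity $V$ by

$$\frac{dQ}{d\lambda}=\frac{4D}{\omega},\qquad Q=2\lambda+\Omega+o(1)\ \ (\lambda\to\infty),\qquad V=\frac{d\omega}{dQ}=\frac{R'}{2D}.\tag{4}$$

The three bands map onto $Q<0$, $0<Q<n$ and $Q>n$. For an integer $j\ne0,n$, a subscript $j$ on $\lambda,\omega,D,V$ denotes the value at $Q=j$.

**Proposition 1.**

*(a) The nonzero Bogoliubov frequencies of $\psi_P$ are $\pm\omega_j(P)$. Mode $j$ has negative energy exactly when $0<j<n$. Moreover,*

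$$\omega_j(0)=|j|\tilde\Omega_j-j\tilde\Omega_n,\qquad \omega_j(n-P)=\omega_{n-j}(P).$$

*(b) There are even, nonnegative functions $X_0,X_n$, nonincreasing in $|Q|$, such that*

$$\omega_j=\frac{j(j-n)}2+\Big(1-\frac jn\Big)Z_0+\frac jnZ_n-Z_j,\qquad Z_j=X_0(j)+X_n(j-n)>0 .\tag{5}$$

*Each of them obeys*

$$X(Q)\le\beta(Q)X(0),\qquad \beta(Q)=1-\frac Q{2c}\arctan\frac{2c}Q .\tag{6}$$

*We have $Z_n\le Z_0\le c^2$ for $P\le n/2$, and $Z_0\le Z_n\le c^2$ for $P\ge n/2$.*

*(c) $\omega_l$ increases strictly with $P$ for $l>n$, and decreases strictly for $l<0$.*

*(d) For $0<j<n<l$, put $F_{jl}=\omega_j+\omega_l$. At every zero of $F_{jl}$ in $0<P\le n/2$, one has $dF_{jl}/dP>0$.*

### B. Metastability

A *collision* is a zero of some $F_{jl}$ in $[0,n]$. Collisions involving modes $l<0$ are mirror images of these under $P\to n-P$.

A collision is *simple* if no third mode has a frequency of the same modulus $\varpi=\omega_l$. A *crossing* is a simple collision with $0<P<n$ at which $F_{jl}$ changes sign.

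A stationary state with a weak link has the link near a minimum ($a=a_1$) or a maximum ($a=a_2$) of the train. At a crossing, put

$$y=(\lambda_j+\lambda_l)^2,\qquad G=\frac{\Pi(y)}{y-a}+(y-a)\Big(y-\frac{\Gamma^2}{a^2}\Big).\tag{7}$$

**Theorem 1.**

*(a) If there is no collision, the $n$th cycle is open for both signs of $\alpha$.*

*(b) Consider a crossing with $G\neq0$. Every sufficiently weak cycle that passes it with the link at the corresponding extremum contains a state with growth rate*

$$\operatorname{Im}\omega=|\alpha|\left[\frac{a\,|G|}{16\pi\varpi\,y\sqrt{|D_jD_l|}}+o(1)\right].\tag{8}$$

*(c) Any crossing blocks the attractive cycle. It blocks the repulsive cycle if $G\ne0$ at $a=a_2$, which always holds when $V_j<0$.*

Instabilities also occur next to the plane wave, where the cycles start. Define

$$\Omega_n^{\rm r}=\frac{n\tilde\Omega_n+(n+1)\tilde\Omega_{n+1}}{2n+1},\qquad \kappa_n=\frac1{8\pi}\sqrt{\frac{n(n+1)}{\tilde\Omega_n\tilde\Omega_{n+1}}}\;\frac{c^2+2\tilde\Omega_n\tilde\Omega_{n+1}-n(n+1)/2}{\tilde\Omega_{2n+1}^2-(\Omega_n^{\rm r})^2}>0 .$$

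**Theorem 2.** *Let $g>0$, $n\ge1$ and $|x|<2\kappa_n/(2n+1)$. For small $\alpha\neq0$ of either sign, the state that continues $\chi_0$ at $\Omega=\Omega_n^{\rm r}+\alpha x$ is unstable, with*

$$\operatorname{Im}\omega=|\alpha|\sqrt{\kappa_n^2-(2n+1)^2x^2/4}+O(\alpha^2).$$

Since $\tilde\Omega_n<\Omega_n^{\rm r}<\tilde\Omega_{n+1}$, this state lies on the bottom of the $(n+1)$th swallowtail of [6].

For $g=10$ and $n=1$, the unstable window is $|\Omega-1.526|<0.083\,|\alpha|$ to first order. The bottom of the second swallowtail is therefore not entirely stable for $\alpha>0$, contrary to the numerical finding of [6], repeated in [7]. A weak cycle avoids this window by starting below $\Omega_n^{\rm r}$.

### C. Dependence on nonlinearity

At $g=0$, the function $F_{jl}$ equals

$$F^0_{jl}=\tfrac12\,[\,j(j-n)+l(l-n)\,]\in\tfrac12\mathbb Z .$$

With $\tau=(j+l)/n>1$, Eq. (5) gives

$$F_{jl}=F^0_{jl}+(2-\tau)Z_0+\tau Z_n-Z_j-Z_l .\tag{9}$$

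For $\tau<2$, interactions raise $F_{jl}$ by less than $2c^2$. This can bridge the spacing $1/2$ only if $c^2>1/4$, that is, $g>\pi/2$.

The number five has a different origin. At $g=0$ the lowest positive frequency is $(n+1)/2$, and the negative ones have moduli $j(n-j)/2$. The former is at least as large as all the latter exactly when $n\le5$.

**Proposition 2.** *There is no collision if $n\le5$ or if $g\le\pi/2$.*

## IV. Adiabatic generation of vortex states and excited solitons

**Theorem 3.** *The following hold for either sign of the link.*

*(a) The $n$th cycle is open for every $g>0$ if and only if $n\le5$.*

*(b) At coupling $g$, all the cycles $n=1,2,\dots$ are open if and only if $g\le\pi/2$. For $g>\pi/2$, the cycles $n=2b^2+2b+2$ are blocked for all large integers $b$.*

*(c) For $n\ge7$, the $n$th cycle is blocked for all large $g$, except possibly on a discrete set of $g$ when the link is repulsive.*

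*(d) At $g=10$, the sixth cycle is blocked.*

The open cycles follow from Proposition 2 and Theorem 1(a). They can be taken with $\alpha=\epsilon\sin\vartheta$ and $\Omega=e'(P)+O(\epsilon)$, where $P=n\sin^2(\vartheta/2)$ and $\epsilon$ is small.

At the coupling $g=10$ used throughout [6], the values $n\le5$ simulated there are thus open, and the next one is blocked. In (c) and (d) the crossing occurs at $P<n/2$, so it also obstructs the production of $n$ dark solitons.

Open cycles can be concatenated by Galilean boosts. At any coupling, the vortex with $n$ quanta is therefore connected to the ground state through stable states by $\lceil n/5\rceil$ cycles.

## V. Conclusions

For a weak link, a single stable cycle can add up to five quanta at any coupling, and any number of quanta when $g\le\pi/2$. Neither bound can be improved. Equations (7) and (8) give the strength of the instability at each crossing.

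These results concern linear stability and weak links, and the admissible strength depends on $g$ and $n$. A blocked cycle necessarily contains unstable states. Their growth rate is of order $|\alpha|$, so a sweep at finite speed may still pass through them. We make no claim about strong links.

## Appendix A: Solutions

### 1. Normal coordinates

We use the following published theorem, rescaled to our units [14,17].

*There is a real-analytic canonical diffeomorphism $\psi\mapsto(z_j)_{j\in\mathbb Z}$ from $L^2$ onto $\ell^2$. For each integer $s\geq1$ it restricts to a real-analytic diffeomorphism from $H^s$ onto the correspondingly weighted sequence space. The free energy $E$ is a real-analytic function of the actions $I_j=|z_j|^2$. The norm is $\sum I_j$ and the momentum is $\sum jI_j$.*

Translation by $\xi$ thus multiplies $z_j$ by $e^{-ij\xi}$. We define $\psi_P$ by $I_0=1-P/n$ and $I_n=P/n$, with all other actions zero. It is stationary at $\Omega=e'(P)$. With $E_j=\partial E/\partial I_j$, mode $j$ has energy $\hat\omega_j|z_j|^2$, where $\hat\omega_j=E_j-E_0-j\Omega$.

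At $\chi_0$, translation covariance makes the linear part of $z_j$ a combination of the Bogoliubov amplitudes $b_j$ and $\bar b_{-j}$. These have opposite frequencies, so only one occurs, and canonicity selects $b_j$. Up to constant phases in the $z_j$,

$$E_j-E_0=|j|\tilde\Omega_j,\qquad 2\pi|\psi|^2=1+\sum_{j\ne0}\sqrt{\frac{|j|}{2\tilde\Omega_j}}\,(z_je^{ij\theta}+\text{c.c.})+\dots\tag{A1}$$

This gives $e'(0)=\tilde\Omega_n$. The same argument at $\chi_n$ gives $e'(n)=n-\tilde\Omega_n$.

### 2. Shape and velocity of the trains

For $0<P<n$, integrating Eq. (1) gives Eq. (3). Translation by a period of $a$ changes $\psi_P$ only by a phase, while translation by $\xi$ multiplies $z_n/z_0$ by $e^{-in\xi}$. So the least period of $a$ is $2\pi/n$.

Hence $a=a_1+mk^2\operatorname{sn}^2(k\theta|m)$, with $k^2=a_3-a_1$ and $k=n\mathsf K(m)/\pi$, where $\mathsf K$ is the complete elliptic integral. The mean of $a$ is $c^2$. In terms of the nome $q$, the standard series read

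$$a=c^2-2n^2\sum_{r\ge1}\frac{rq^r\cos rn\theta}{1-q^{2r}},\qquad \mu=\frac{3c^2}2+\frac{n^2}8-3n^2\sum_{r\ge1}\frac{rq^{2r}}{1-q^{2r}} .\tag{A2}$$

Thus $a_1$ and $\mu$ decrease with $q$, and the variance $\Sigma$ of $a$ increases. Since $a_1\ge0$, we also have

$$q\le\frac{c^2}{2n^2},\qquad c^2<a_2\le2c^2,\qquad \Sigma\le\frac{c^4}2 .\tag{A3}$$

The state $\psi_P$ is an eigenfunction of $\frac12(-i\partial_\theta-\Omega)^2+a$ with eigenvalue $\mu$. The Hellmann-Feynman formula gives $d\mu=d\Sigma/2c^2+(\Omega-P)\,d\Omega$, that is,

$$\Gamma\,d\Omega=-B\,dq,\qquad B=\tfrac12\partial_q\Sigma-c^2\partial_q\mu>0 .\tag{A4}$$

The curve $\Gamma^2=a_1a_2a_3$, $a_1\ge0$, is a smooth arc in the $(q,\Gamma)$ plane with ends $(0,\pm c^2\tilde\Omega_n)$. Parametrize it by $dq/ds=\Gamma$ and $d\Gamma/ds=\frac12\partial_q(a_1a_2a_3)$. This vector field does not vanish, because $\partial_qa_1<0$. Then $d\Omega/ds=-B$.

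Since $P=\Omega-\Gamma/c^2$ is a smooth function of $s$, the derivative $ds/dP$ never vanishes. The end values of $\Gamma$ show that it is positive, so $e''<0$. The symmetry $\Gamma\to-\Gamma$ of the arc acts as $P\to n-P$ and $\Omega\to n-\Omega$. Hence $\Gamma>0$ exactly when $P<n/2$.

Near $P=0$, Eqs. (A1) and (A2) give $q^2\simeq c^4P/(2n^4\tilde\Omega_n)$. Equation (A4) then gives

$$e''(0)=e''(n)=-\frac{c^2(3c^2+n^2)}{2n^2\tilde\Omega_n^2}<0 .$$

## Appendix B: Bogoliubov spectrum of the trains

### 1. Squared eigenfunctions

Put $A=\lambda^2+(a-\mu)/2$. Equation (1) is the compatibility condition of

$$Y'=\begin{pmatrix}i\lambda&\Phi\\\bar\Phi&-i\lambda\end{pmatrix}Y,\qquad \begin{pmatrix}-iA&-\lambda\Phi+\frac i2\Phi'\\-\lambda\bar\Phi-\frac i2\bar\Phi'&iA\end{pmatrix}Y=-\frac{i\omega}2Y .\tag{B1}$$

The second matrix has determinant $R$, so $\omega^2=4R$. Substitution shows that $(u,v)=(Y_1^2,Y_2^2)$ solves Eq. (2) [13].

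The roots of $R$ are $\frac12(\pm\sqrt{a_1}\pm\sqrt{a_2}\pm\sqrt{a_3})$, where the three signed terms have product $-\Gamma$.

Let $e^{i\pi Q}$ be the multiplier of $e^{i\Omega\theta\sigma_3/2}Y$ around the ring. The spectral projector onto $Y$ has diagonal entries $\frac12\pm A/\omega$. First-order perturbation in $\lambda$ therefore gives $dQ/d\lambda=4\langle A\rangle/\omega$, where $\langle\cdot\rangle$ is the mean over the ring. This is Eq. (4).

The real part of $Q$ is a constant integer on each gap, so each gap contains one of the points $\pm\lambda_*$. Equation (4) is then a Schwarz-Christoffel map from the plane without the gaps to the plane without two vertical slits [15].

At $P=0$ one has $Q=2\sqrt{(\lambda+\Omega/2)^2-c^2}$, and the right gap closes at $\lambda=\Omega/2$. By continuity, the slits stand at $Q=0$ and $Q=n$. Their half-heights satisfy $h_0,h_n\le2c$, because $|Y|$ grows around the ring by at most $\exp\int|\Phi|\le e^{2\pi c}$.

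For an integer $j\neq0,n$, the solution at $Q=j$ is periodic, so $\omega_j=\pm\hat\omega_l$ for some $l$. Both sides are analytic in $(P,g)$, and there are only countably many choices. One choice therefore holds identically. Let $P\to0$. The functions $\tilde\Omega_r(g)$, $r\ge1$, are linearly independent, which forces $\omega_j=\hat\omega_j$. This proves Proposition 1(a). The symmetry corresponds to $\lambda\to-\lambda$.

### 2. Integral representation

Equation (1) gives $\langle|\Phi'|^2\rangle=2\mu c^2-2\langle a^2\rangle<4c^2\lambda_*^2$. By the Cauchy-Schwarz inequality, $|\Gamma|<2c^2\lambda_*$. Hence

$$V=2\lambda-\frac{C_+}{\lambda-\lambda_*}-\frac{C_-}{\lambda+\lambda_*},\qquad C_\pm=\frac{c^2}2\mp\frac\Gamma{4\lambda_*}>0 .$$

So $V$ increases with $\lambda$ between its poles. In particular, $\omega(Q)$ is convex on each band.

Define

$$Z(Q)=\tfrac12(Q-\Omega)^2+2c^2-\mu-\omega(Q).\tag{B2}$$

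This function is analytic off the slits. It vanishes at infinity, since $Q-\Omega=2\lambda-c^2/\lambda+O(\lambda^{-2})$.

At height $h$ on a slit, $\omega$ is imaginary and $d\operatorname{Im}\omega/dh=V$. Let $iJ(h)$ be the value of $\omega$ on the right side minus its value on the left. Then $J'=V(\lambda^+)-V(\lambda^-)$, where $\lambda^+>\lambda^-$ are the two preimages. As $h$ grows, both move toward the pole of $V$ between them, so $J'$ decreases.

Thus $J$ is concave. It vanishes at the foot and at the tip of the slit, so it is positive in between. Cauchy's formula gives $Z(Q)=X_0(Q)+X_n(Q-n)$, with

$$X_r(Q)=\frac1\pi\int_0^{h_r}\frac{J_r(h)}h\,\frac{h^2}{Q^2+h^2}\,dh,\qquad r=0,n .\tag{B3}$$

The first factor decreases with $h$ and the second increases. Chebyshev's integral inequality and $h_r\le2c$ give Eq. (6). Since $\omega$ vanishes at $Q=0$ and $Q=n$, Eq. (B2) gives Eq. (5).

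Now put $\lambda_0=-\Gamma\,\partial_q\mu/2B$. It has the sign of $\Gamma$, and

$$|\lambda_0|\le|\Gamma|/2c^2<\lambda_* .$$

For $P\le n/2$ we have $Z_0-Z_n=n(\Omega-n/2)\ge0$. Also $dZ_0/ds=-B(\Omega-2\lambda_0)\le0$, because $2\lambda_0\le\Omega-P$. Finally $Z_0=c^2$ at $P=0$. With the symmetry, this proves Proposition 1(b).

We will also need the total weight in Eq. (B3). The identity $\langle a''\rangle=0$ gives $4R_0=\mu^2-4\mu c^2+3(c^4+\Sigma)$. Expanding Eq. (4) then gives

$$\frac{d(Q-V)}{d\lambda}\simeq\frac{3(c^4-\Sigma)}{4\lambda^4},\qquad\text{so}\qquad Z\simeq\frac{c^4-\Sigma}{Q^2}.$$

At $P=n/2$ the two slits contribute equally. By Eq. (A3),

$$X_n(Q)\ge\frac{c^4}{4(Q^2+4c^2)}\qquad(P=n/2).\tag{B4}$$

### 3. Motion of the frequencies

Consider $D\,\partial_s\log\omega$, with the derivative taken at fixed $Q$, as a function of $\lambda$. It equals

$$\frac{D\,\partial_s\omega-\frac12R'\,\partial_sQ}{\omega},$$

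with the derivatives now taken at fixed $\lambda$. Numerator and denominator both change sign across each gap, so the ratio is single valued.

It is bounded at the band edges. There $\omega$ is analytic in $(Q,s)$ and has a simple zero at a fixed value of $Q$. The ratio is therefore entire. Its behavior at infinity follows from Eq. (B2), and Liouville's theorem shows that it equals $-\lambda\,d\Omega/ds-\frac12d\mu/ds$. Hence

$$\frac{d}{ds}\log|\omega_j|=B\,\frac{\lambda_j+\lambda_0}{D_j}.\tag{B5}$$

Since $|\lambda_0|<\lambda_*$, this proves Proposition 1(c).

At a collision, $\lambda_j$ and $\lambda_l$ are two roots of $R-\varpi^2/4$. Put $\sigma=\lambda_j+\lambda_l$ and $y=\sigma^2$. Factoring this quartic into two quadratics gives

$$2\lambda_j\lambda_l=y-\mu+\Gamma/\sigma,\qquad y\varpi^2=-\Pi(y).\tag{B6}$$

The left end of the middle band and the left end of the right band add up to $\sqrt{a_2}$. So $\sigma>\sqrt{a_2}$, and Eq. (B6) gives $a_2<y<a_3$.

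Equation (B5) now yields

$$\frac d{ds}\log\frac{\omega_l}{|\omega_j|}=\frac{B(\lambda_l-\lambda_j)}{|D_jD_l|}\left[\frac12\Big(y-c^2+\frac\Gamma\sigma\Big)+\lambda_0\sigma\right].$$

This is positive for $\Gamma\ge0$, which proves Proposition 1(d).

### 4. Simplicity

Let $Q^{(1)}<Q^{(2)}\le Q^{(3)}<Q^{(4)}$ be the four wave numbers with $|\omega|=\varpi$. Then

$$Q^{(1)}+Q^{(4)}=Q^{(2)}+Q^{(3)} .$$

Indeed, both sides equal $n$ at $\varpi=0$. Their difference has derivative $\sum2D/R'$, summed over the four roots of the quartic. This sum vanishes because $D$ has degree two.

At a collision, the two remaining wave numbers are therefore both integers or both not. Hence *a collision is simple unless $\omega_{l'}=\omega_l$ for some $l'<0$*, and at a simple collision the four roots are distinct.

By Proposition 1(a,c), $\omega_{n-l}=\omega_l$ holds only at $P=n/2$. Also,

$$\omega_{l'}\ge\omega_{-1}>\omega_{n+1}\qquad\text{for }l'<0,\ P<n/2 .\tag{B7}$$

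## Appendix C: Stable paths

We fix the norm and work modulo the global phase. The states with only $z_0,z_n\ne0$ form a sphere, as in the two-mode picture of [18]. Its coordinates are $P=n\sin^2(\vartheta/2)$ and the position $\xi$ of a density minimum.

The $n$th Fourier coefficient of the density is $z_n\bar z_0$ times an analytic function of $P$. By Eqs. (A1) and (A2), this function has no zeros. So $(\vartheta,n\xi)$ are smooth polar coordinates.

Let $\rho_P(\xi)$ be the density at the link. The function $\rho_P''(\xi)/\sin\vartheta$ extends continuously to the poles. It is positive at $\xi=0$ and negative at $\xi=\pi/n$.

The transverse Hessian $\sum\omega_j|z_j|^2$ is invertible by Proposition 1, and has $2(n-1)$ negative directions. For small $\alpha$ and $\Omega-e'(P)$, the implicit function theorem eliminates the transverse coordinates. Stationary states correspond to critical points of

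$$\mathcal H=e(P)-\Omega P+\alpha U,\qquad U=\tfrac12\rho_P(\xi)+O(\alpha),$$

where $U$ is smooth on the sphere. The Morse index of a state is $2(n-1)$ plus that of $\mathcal H$.

### 1. Construction of the path

Put $\alpha=\epsilon\sin\vartheta$, with $\epsilon$ small and of either sign. The critical point equations become

$$\frac{U_\xi}{\sin\vartheta}=0,\qquad \Omega=e'(P)+\frac{2\epsilon}nU_\vartheta .$$

They are smooth up to both poles. We solve them for $(\xi,\Omega)$ by the implicit function theorem, uniformly in $\vartheta\in[0,\pi]$. We start from $\xi=\pi/n$ if $\epsilon>0$, and from $\xi=0$ if $\epsilon<0$. The result is an $O(\epsilon)$-weak cycle.

In the frame $(\partial_\vartheta,\partial_\xi/\sin\vartheta)$, the Hessian of $\mathcal H$ has off-diagonal entry $O(\epsilon^2)$. Its diagonal entries are

$$\frac{n^2}4e''\sin^2\vartheta-\epsilon U_\vartheta\cos\vartheta+O(\epsilon\sin\vartheta),\qquad \frac{\epsilon U_{\xi\xi}}{\sin\vartheta}.$$

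Near the poles, $\epsilon U_\vartheta\cos\vartheta$ is positive and of order $|\epsilon|$. Since $e''<0$, both diagonal entries lie below $-C|\epsilon|$ for some $C>0$. The states of the path are thus nondegenerate, with index $2n$.

### 2. Proof of Theorem 1(a)

At $\epsilon=0$, split the linearized phase space into three invariant parts:

- the two-dimensional part at zero frequency;
- the modes with $\omega_j<0$;
- the modes with $\omega_j>0$.

Without collisions their spectra are disjoint, and the first two parts are finite dimensional. The splitting therefore persists for small $\epsilon$ [19], uniformly on the compact family.

The three parts are orthogonal for the conserved Hessian. It stays negative definite on the second part and positive definite on the third. Since the total index is $2n$, it is negative definite on the first. A conserved definite form allows only real frequencies. ∎

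### 3. The other branch

Suppose that $P$ stays away from the poles and that the link is at the extremum with $\alpha\rho_P''>0$. Then $\mathcal H$ has a saddle and the index is $2n-1$. The Hessian is indefinite on the two-dimensional part, so the state is unstable. This argument does not require the absence of collisions.

## Appendix D: Instability at a crossing

### 1. The eigenvalue condition

A crossing has $P\ne n/2$, so $\Phi$ does not vanish nearby. Put $\tilde u=u/\Phi$ and $\tilde v=v/\bar\Phi$. Equation (2) becomes

$$\tilde u''+2\frac{\Phi'}\Phi\tilde u'=2a(\tilde u+\tilde v)-2\omega\tilde u,\qquad \tilde v''+2\frac{\bar\Phi'}{\bar\Phi}\tilde v'=2a(\tilde u+\tilde v)+2\omega\tilde v .$$

We write this as $\mathbf f'=\mathcal A\mathbf f$, with $\mathbf f=(\tilde u,\tilde v,\tilde u',\tilde v')$. The link conditions say exactly that $\mathbf f$ takes equal values on the two sides of the link.

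Between those sides, the state is a piece of a free wave with some density period $T$. The conditions on $a$ at the link give $a'(0^+)=-a'(2\pi^-)=\alpha a$. Measured from the nearby extremum, the piece therefore occupies $[-\ell/2,\,nT+\ell/2]$, where

$$\ell=-\frac{2\alpha a}{a''}\,[1+o(1)] .$$

Let $\mathbf f_r$ be the four squared-eigenfunction solutions at a frequency $\omega$ near $\varpi$. Let $M_r$ be their multipliers over $nT$. In the basis $\mathbf f_r(0)$, the eigenvalue condition is

$$\det\Big[(M_r-1)\delta_{r'r}+\tfrac\ell2(M_r+1)\mathcal A_{r'r}(0)+O(\ell^2)\Big]=0 .\tag{D1}$$

### 2. The matrix elements

At the extremum, take $\Phi=\sqrt a$ and $\Phi'=iw\sqrt a$, so that $w^2=\Gamma^2/a^2$. Put $t=\lambda+w/2$ and $\Delta=a''/8a$. Then

$$A=t^2-wt+\Delta,\qquad R=A^2-at^2 .$$

By Eq. (B1), we may normalize the solutions so that

$$u=\tfrac\omega2+A,\qquad v=\tfrac\omega2-A,\qquad u'=2i(\lambda u-at),\qquad v'=-2i(\lambda v+at).$$

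For real $\omega$, define the conserved form

$$W(\mathbf f_j,\mathbf f_l)=\bar u_ju_l'-\bar u_j'u_l+\bar v_jv_l'-\bar v_j'v_l .$$

Substitution gives $W=2i\omega\,[R(\lambda_j)-R(\lambda_l)]/(\lambda_j-\lambda_l)$. This vanishes for distinct roots and equals $2i\omega R'(\lambda_j)$ on the diagonal. Hence

$$\mathcal A_{jl}=\frac{K_{jl}}{2i\omega R'(\lambda_j)},\qquad K_{jl}=W(\mathbf f_j,\mathbf f_l').$$

With $L=(t-w)A-at$, the differential equations give the real symmetric expression

$$K_{jl}=2\omega^2\big[a-A_j-A_l-(t_j-w)(t_l-w)\big]-8L_jL_l .\tag{D2}$$

To reduce it for $j\ne l$, put $p=t_jt_l$, $d=\Delta-p$ and $z=y-a$. Both $t_j$ and $t_l$ solve $t^2=(\sigma+w)t-p$, so $A=\sigma t+d$ at both. The equation $R=\omega^2/4$ at these two points becomes

$$2\sigma d=-z(\sigma+w),\qquad \omega^2=4(d^2-zp).$$

It follows that $L_j=-(z+d)t_l-\sigma\Delta$, and likewise for $L_l$. The bracket in Eq. (D2) equals $-(z+2d+p)$. Inserting these expressions and then using Eq. (B6),

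$$K_{jl}=\frac{a''}z\Big[\frac{\omega^2}4+d(d+z)\Big]=-\frac{a''G}{4y}.\tag{D3}$$

### 3. Proof of Theorem 1(b,c)

At a simple collision only $M_j$ and $M_l$ equal one, and for these $dM_r/d\omega=2\pi i/V_r$. Eliminating the other two rows of Eq. (D1) changes the remaining $2\times2$ matrix by $O(\ell^2)$.

Its diagonal entries have simple zeros $\omega_j^*$ and $\omega_l^*$, close to $|\omega_j(P)|$ and $\omega_l(P)$. These zeros are real up to $O(\ell^2)$, because for real $\omega$ we have $|M_r|=1$ and $\mathcal A_{rr}$ is imaginary. Using $V=R'/2D$, Eq. (D1) becomes

$$(\omega-\omega_j^*)(\omega-\omega_l^*)=\frac{\ell^2K_{jl}^2}{64\pi^2\varpi^2D_jD_l}\,[1+o(1)] .$$

The right side is negative, since $D_j<0<D_l$.

Along any sufficiently weak cycle, $\operatorname{Re}(\omega_l^*-\omega_j^*)$ is continuous and changes sign near the crossing. Where it vanishes, Rouché's theorem gives a pair of complex roots. Their imaginary parts are given by Eq. (8), which proves (b).

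At a minimum, $w^2=a_2a_3/a_1>a_3>y$. Both terms of $G$ are then negative, so (b) applies. At a maximum, an attractive link is unstable by App. C.3. This proves the first two claims of (c).

Finally, the factorization (B6) gives

$$G=-\frac{R'(\lambda_j)R'(\lambda_l)}{(\lambda_l-\lambda_j)^2}-\frac{w^2(y-a)^2}y .$$

If $V_j<0$, both derivatives of $R$ are positive, so $G<0$. ∎

## Appendix E: Location of the collisions

### 1. Proposition 2 for $n\le5$

At $P=0$ and for $0<j<n$,

$$\frac{|\omega_j|}{\omega_{n+1}}=\frac{j(n^2-j^2)}{(n+1)(2n+1)}\cdot\frac{\tilde\Omega_{n+1}+\tilde\Omega_n}{\tilde\Omega_n+\tilde\Omega_j}.$$

The last factor lies strictly between $1$ and $(2n+1)/(n+j)$. Hence

$$\frac{j(n^2-j^2)}{(n+1)(2n+1)}<\frac{|\omega_j|}{\omega_{n+1}}<\frac{j(n-j)}{n+1}.\tag{E1}$$

For $n\le5$ the upper bound is at most one, so $F_{j,n+1}(0)>0$. By Proposition 1(d), $F_{j,n+1}>0$ on all of $[0,n/2]$.

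On this half, $\omega_{n+1}$ is the lowest positive frequency, by Eq. (B7). So no positive and negative modes collide there. The other half follows by symmetry.

### 2. Proposition 2 for $c^2\le1/4$

We use Eq. (9) and drop the indices of $F$. Note that $\tau\ge2$ implies $F^0>0$.

If $F^0\le-1/2$, then $\tau<2$. So $F<F^0+2c^2\le0$ for all $P$.

Now let $F^0\ge0$. For $|Q|\ge1$ we have $\beta(Q)\le1-\pi/4<1/2$. Hence $Z_j+Z_l<Z_0+Z_n$. For $P\ge n/2$ this gives

$$F=F^0+(Z_0+Z_n-Z_j-Z_l)+(\tau-1)(Z_n-Z_0)>0 .$$

By Proposition 1(d), it remains to show that $F(0)>0$.

If $\tau\ge2$, this follows from the strict convexity of $\omega_r(0)$ in $r\ge0$ and its vanishing at $r=n$.

If $\tau<2$, we use that at $P=0$

$$Z_0=c^2,\qquad Z_l<Z_n,\qquad Z_j=c^2+\tfrac12j^2-j\tilde\Omega_j\le c^4/j^2 .$$

Thus $F(0)>F^0+(2-\tau)c^2-c^4/j^2$, which is positive if $F^0\ge1/2$. If $F^0=0$, then

$$2-\tau=\frac{(n-j)^2+(l-n)^2}{n^2}>\frac1{4j^2}\ge\frac{c^2}{j^2},$$

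because $j(n-j)\ge n/2$. Again $F(0)>0$. ∎

### 3. Theorem 3(a): blocking for $n\ge6$

Take $(j,l)=(n-3,n+1)$. Then

$$F(n)=\tilde\Omega_1+3\tilde\Omega_3-2\tilde\Omega_n .$$

This is negative at $g=0$ and positive for large $g$, so it changes sign at some $g_n$.

At $g=g_n$, the analytic function $F(P)$ is not identically zero, by Proposition 1(d). Choose $P_1$ close to $n$ with $F(P_1)\ne0$. Then choose $g$ close to $g_n$ so that $F(n)$ has the opposite sign. This gives a sign change of $F$ as close as we wish to $(P,g)=(n,g_n)$.

At that limiting point $a_1=a_2=c^2$ and $w^2=a_3$. So $G=2(y-c^2)(y-a_3)<0$.

The limiting collision is also simple. In its mirror image at $P=0$, the modes with frequencies $\pm\varpi$ correspond to the integer roots $\kappa$ of

$$(\varpi+\Omega\kappa)^2=c^2\kappa^2+\kappa^4/4,\tag{E2}$$

with $\Omega=\tilde\Omega_n$. The four roots have sum $0$, and their squares have sum $2n^2$. Two of them are $-1$ and $-3$, so the others are $2\pm\sqrt{n^2-9}$. These are irrational for $n\ge6$.

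Both properties persist nearby. By Theorem 1(c), the cycle is blocked for both signs.

### 4. Theorem 3(b): blocking for $c^2>1/4$

Take

$$n=2b^2+2b+2,\qquad j=n-b-1,\qquad l=n+b .$$

Then $F^0=-1/2$ and $\tau=2-1/n$. As $b\to\infty$, Eqs. (6) and (9) give, uniformly in $P$,

$$F=-\tfrac12+2Z_n+O(b^{-2}).$$

The quantity $Z_n$ is $O(n^{-2})$ at $P=0$ and equals $c^2$ at $P=n$. So $F$ changes sign, at a point where $Z_n=1/4+o(1)$.

*The collision is simple.* By Eq. (5), the only mode $l'<0$ that could satisfy $\omega_{l'}=\omega_l$ is $l'=-b$. This would require $P=n/2$. There Eqs. (A2), (A3) and (B2) give $Z_0=Z_n=c^2/2+O(n^{-2})$, so

$$F(n/2)=c^2-\tfrac12-Z_j-Z_l+O(b^{-4}).$$

For large $b$ this is nonzero if $c^2\ne1/2$. If $c^2=1/2$, it is negative by Eq. (B4).

*The coupling is nonzero.* We have $a_1,a_2=O(1)$, $a_3\sim n^2/4$ and $\varpi^2=O(n^3)$. By Eq. (B6), along any subsequence we may assume that $y=o(n^2)$ or that $a_3-y=o(n^2)$. At a maximum,

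$$G=(y-a_1)(y-a_3)+(y-a_2)\Big(y-\frac{a_1a_3}{a_2}\Big).$$

In the first case, $G<(y-a_1)(2y-a_3)<0$.

In the second case, $G/a_3^2=1-a_1/a_2+o(1)$. It suffices to show that $a_2-a_1$ stays away from zero. Suppose that it tends to zero along a subsequence. Between the collision and the nearer pole we then have $\Sigma=o(1)$, and $|\Gamma|$ is of order $n$.

Equations (A2) and (A4) show that $\mu$ changes by $o(1)$ over this stretch, and $\Omega$ by $o(1/n)$. Thus $Z_n=\frac12(n-\Omega)^2+2c^2-\mu$ differs by $o(1)$ from its value at the pole. That value tends to $0$ or equals $c^2$, contradicting $Z_n\to1/4$.

Theorem 1(c) now applies for all large $b$.

### 5. Theorem 3(c)

Take $(j,l)=(n-3,n+1)$. For $n\ge7$ the lower bound in Eq. (E1) exceeds one, so $F(0)<0$ for all $g$.

At $P=n/2$, Eq. (5) gives $\omega_{n+1}\ge(n+1)/2$. On the other hand,

$$|\omega_j|\le2\sqrt{R(0)}=\tfrac12k^2(1-m),$$

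which tends to zero as $g\to\infty$. So $F(n/2)>0$ for large $g$.

By Proposition 1(d) and Eq. (B7), there is then a unique zero $P_0(g)$ in $(0,n/2)$. It is a crossing, and it is analytic in $g$. This blocks the attractive cycle.

By Proposition 2, $F(n/2)<0$ for small $g$. Let $g'$ be the largest zero of $F(n/2)$. As $g\downarrow g'$, we have $P_0\to n/2$. At the maximum, $G$ tends to

$$2y(y-\mu)=4y\lambda_j\lambda_l .$$

This is nonzero, because at $P=n/2$ the point $\lambda=0$ corresponds to $Q=n/2\ne j$. The analytic function $G$ therefore has only isolated zeros in $g>g'$, which settles the repulsive case.

### 6. Theorem 3(d)

Let $g=10$, $n=6$ and $(j,l)=(2,7)$. Then $c^2\simeq1.592$, and

$$F(0)=7\tilde\Omega_7+2\tilde\Omega_2-9\tilde\Omega_6\simeq26.043+3.220-29.290<0 .$$

Equation (6) gives $\beta(1)<0.53$, $\beta(2)<0.29$ and $\beta(4)<0.11$.

At $P=3$ we have $X_0=X_6=X$. Therefore

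$$Z_2+Z_7=X(1)+X(2)+X(4)+X(7)<X(0)+X(6)=Z_0 .$$

Equations (A2) and (B2) give $Z_0\ge c^2/2$. So $F(3)>Z_0-1/2>0$, and there is a zero with $P<3$. It is a crossing, by Proposition 1(d) and Eq. (B7).

At this crossing $Z_0\ge Z_6$ and $Z_2-Z_3\le X_0(2)$. Equation (5) gives

$$\omega_2-\omega_3\ge\tfrac12-0.29\,c^2>0 .$$

Convexity of $\omega(Q)$ then implies $V_2<0$. Theorem 1(c) applies for both signs. ∎

## Appendix F: Proof of Theorem 2

Near $\chi_0$, eliminate $z_0>0$ using the norm. The Hamiltonian is

$$\text{const}+\sum_{j\ne0}\big(|j|\tilde\Omega_j-j\Omega\big)|z_j|^2+O(\|z\|^4)+\tfrac\alpha2|\psi(0)|^2 .$$

No frequency vanishes at $\Omega_n^{\rm r}$, so there is a unique nearby stationary state, with $z=O(\alpha)$. The free Hamiltonian has no cubic terms. To first order, the Hessian therefore changes only by that of the link term at $z=0$.

At $\Omega_n^{\rm r}$, modes $n+1$ and $n$ have opposite frequencies $\pm\varpi$. They give the roots $n+1$ and $-n$ of Eq. (E2). The other two roots have sum $-1$ and positive product, so they are not integers. The collision is simple.

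The terms $|z_j|^2$ in $|\psi(0)|^2$ vanish. By translation covariance they belong to the mean density, which is fixed. Let $\mathcal V$ be the coefficient of $z_nz_{n+1}$ in $\frac12|\psi(0)|^2$. Degenerate perturbation theory [19] gives the frequency matrix

$$\varpi+\alpha\begin{pmatrix}-(n+1)x&\bar{\mathcal V}\\-\mathcal V&nx\end{pmatrix}+O(\alpha^2).$$

Its eigenvalues give the stated growth rate, provided $|\mathcal V|=\kappa_n$.

To find $\mathcal V$, expand a free solution in which only the modes $j=n$ and $l=n+1$ are excited. Write $\psi=\sqrt{(1+\zeta)/2\pi}\,e^{i\varphi}$. To second order,

$$\zeta_t+[(1+\zeta)\varphi']'=0,\qquad \varphi_t+\tfrac12\varphi'^2+c^2\zeta-\tfrac14\zeta''+\tfrac14\zeta\zeta''+\tfrac18\zeta'^2=\text{const}.$$

A linear wave $j$ with unit amplitude in $\zeta$ has amplitude $\tilde\Omega_j$ in $\varphi'$. The product of the two waves has wave number $j+l$ and phase velocity $\Omega_n^{\rm r}$. Its coefficients $\zeta_2$ in $\zeta$ and $w_2$ in $\varphi'$ satisfy

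$$w_2=\Omega_n^{\rm r}\zeta_2-\tilde\Omega_j-\tilde\Omega_l,\qquad \tilde\Omega_{j+l}^2\zeta_2-\Omega_n^{\rm r}w_2=\tfrac14(j^2+jl+l^2)-\tilde\Omega_j\tilde\Omega_l .$$

Using $\Omega_n^{\rm r}(\tilde\Omega_j+\tilde\Omega_l)=c^2+\frac14(j^2-jl+l^2)+\tilde\Omega_j\tilde\Omega_l$, we obtain

$$\zeta_2=-\frac{c^2+2\tilde\Omega_j\tilde\Omega_l-jl/2}{\tilde\Omega_{j+l}^2-(\Omega_n^{\rm r})^2}.$$

Equation (A1) then gives $|\mathcal V|=\dfrac{|\zeta_2|}{8\pi}\sqrt{\dfrac{jl}{\tilde\Omega_j\tilde\Omega_l}}=\kappa_n$. ∎
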